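\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}
\newcommand{\mean}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{A short proof of the modified Cartan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q45; Secondary 30D45, 32H30}
\keywords{holomorphic curve, Bloch's Principle, Cartan's conjecture,
Casorati determinant, three circles theorem}

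\begin{abstract}
Cartan's conjecture of 1928 concerns sequences of holomorphic maps from the
unit disk to $\PP^n$ that omit $n+2$ hyperplanes in general position. Eremenko
disproved it for $n\ge3$ in 1996, and suggested that it remains true on a
smaller disk depending only on $n$. This was proved in 2026 by Eremenko, Xu and
Zhang. We give a short proof that uses neither Wronskians nor Nevanlinna theory.
Its main step is an estimate for a determinant of function values, obtained from
the three circles theorem. The radius of the disk is explicit.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Borel \cite{Bor97} describes all solutions of
\[
f_1+\cdots+f_p=0
\]
in entire functions without zeros: the terms split into groups, each of which
consists of proportional functions and has zero sum. For three terms this is
Picard's theorem.

Bloch's Principle (see \cite{Ber06}) predicts a counterpart for functions in a
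disk, related to Borel's theorem as Montel's theorem is related to Picard's.
The search for it began with Bloch \cite{Blo26} and Cartan \cite{Car28}; an
account of their work is in \cite[Chapter~VIII]{Lan87}.

Let $D(r)$ be the open disk $|z|<r$, and let $\D=D(1)$. A \emph{unit} is a
holomorphic function that vanishes nowhere. Fix $p\ge3$, and let
$f_{1,n},\ldots,f_{p,n}$ be units on $\D$ with
\begin{equation}\label{eq:zero-sum}
f_{1,n}+\cdots+f_{p,n}=0,\qquad n=1,2,\ldots
\end{equation}
Borel's groups are replaced by the classes of \cite{Ere96b}.

\begin{defin}
A set of indices $I\subset\{1,\ldots,p\}$ is a \emph{$C$-class} on a region
$\Omega\subset\D$ if, for some $k\in I$ independent of $n$, each sequence
$(f_{j,n}/f_{k,n})_n$ with $j\in I$ is bounded on compact subsets of $\Omega$,
and $\sum_{j\in I}f_{j,n}/f_{k,n}\to0$ uniformly on compact subsets of $\Omega$.
\end{defin}

Cartan conjectured that, along a subsequence, the indices can always be
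partitioned into $C$-classes on $\D$, and he proved this for $p\le4$. Eremenko
\cite{Ere96a} found counterexamples for every $p\ge5$. In \cite{Ere96b} he
proposed to ask for the partition only on a smaller disk whose radius depends
on $p$ alone, and settled the case $p=5$. For general $p$, Yamanoi
\cite[Theorem~1.7]{Yam26} obtained disjoint $C$-classes on $\D$ which control
the other indices outside small exceptional sets. The modified conjecture was
then proved in full by Eremenko, Xu and Zhang \cite[Theorem~1.2]{EXZ26}.
We give a simpler proof of their theorem, with an explicit radius.

\begin{thm}[Partition theorem]\label{thm:main}
Let $p\ge3$ and
\[
\varepsilon_p=\tfrac12\,(2^{11}p)^{-p(p-1)/2}.
\]
If units $f_{j,n}$ on $\D$ satisfy \eqref{eq:zero-sum}, then along some
subsequence the set $\{1,\ldots,p\}$ can be partitioned into $C$-classes on
$D(\varepsilon_p)$.
\end{thm}

We have not tried to optimize $\varepsilon_p$. For $p=5$ the best radius is
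$2-\sqrt3$ by \cite{EXZ26}; that result is not reproved here.

The theorem is deduced from the following inequality
(Proposition~\ref{prop:sum}), which takes the place of
\cite[Proposition~3.1]{EXZ26}.
\vspace{.1in}

{\em Suppose that a sum $s=a_1+\cdots+a_m$ of holomorphic functions satisfies
$|s|\le1$ on the closed unit disk, and that $|a_j|\le|A_j|$ there for some
units $A_j$. If each $|A_j|$ is at most $\tau\le1$ somewhere in the disk
$|z|\le(2^{11}m)^{-m}$, then $|s|\le(m+1)!\sqrt\tau$ throughout that disk.}
\vspace{.1in}

The proof in \cite{EXZ26}, the only earlier one known to us for general $p$,
works with the Wronskian of the $a_j$. Bounding it from above takes a localized
lemma on the logarithmic derivative and the Borel--Nevanlinna growth lemma.
Bounding it from below takes a minimum modulus estimate of Bloch--Cartan type
and a stability theorem for linear dependence. We need none of these, because
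we work with
\[
F(z,t)=\det\bigl(a_j(z+tw_i)\bigr)_{i,j=1}^m,
\]
where $w_1,\ldots,w_m$ are points near the origin. For small $t$, this
determinant is bounded from above directly by the majorants $|A_j|$. At
$(z,t)=(0,1)$, its smallness for all choices of the $w_i$ gives an approximate
linear relation by elementary linear algebra. The three circles theorem in the
variable $t$ connects the two facts. The $a_j$ are never differentiated, and
their zeros play no role.

Several ideas are borrowed. From \cite{EXZ26} we keep the overall plan: indices
are grouped by bounded quotients on nested disks, the theorem is reduced to a
statement about sums dominated by units, and that statement is proved by
induction, an approximate linear relation being used to remove one term.
Replacing a column of a determinant by the sum of all columns is the classical
device used with Wronskians in Borel's and Cartan's theorems. Determinants of
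shifted functions (Casorati determinants) were substituted for Wronskians in
\cite{WLW09,HKT14}, for fixed shifts and entire curves of restricted growth.
Maximizing a weighted derivative is familiar from Landau's proof of Bloch's
theorem and from Zalcman's lemma \cite{Zal75}. Lemma~\ref{lem:relation} is a
standard argument from the theory of Fekete and Leja points. The new step is
Lemma~\ref{lem:det}, in which the size of the shift becomes a second complex
variable.

Section~\ref{sec:det} contains the two lemmas on determinants.
Proposition~\ref{prop:sum} is proved in Section~\ref{sec:sum}, and
Theorem~\ref{thm:main} in Section~\ref{sec:partition}.

We use the notation
\[
\norm{h}{r}=\max_{|z|\le r}|h(z)|,\qquad
\mean{u}{r}=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta,
\]
and put $\log0=-\infty$. A function is called holomorphic, or a unit, on a
closed disk if it is so on some larger open disk.

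\medskip
\noindent\textbf{AI tools disclosure.} The argument and the text were produced
by an AI system. The proof has not been checked in a proof assistant.

\section{Estimates for determinants}\label{sec:det}

\noindent\textbf{Three classical facts.}

Besides the mean value property of harmonic functions, we use only the
following textbook results; see \cite{Ahl79}. Let $h$ be holomorphic on
$\overline{D(R)}$. Jensen's inequality states that
\begin{equation}\label{eq:jensen}
\log|h(0)|\le\mean{\log|h|}{R}.
\end{equation}
Differentiating the Schwarz integral formula gives
$h'(z)=\frac1{2\pi}\int_0^{2\pi}2\zeta(\zeta-z)^{-2}\Rea h(\zeta)\,d\theta$,
where $\zeta=Re^{i\theta}$, and hence
\begin{equation}\label{eq:schwarz}
|h'(z)|\le\frac{2R}{(R-|z|)^2}\mean{|\Rea h|}{R}\qquad(|z|<R).
\end{equation}
Hadamard's three circles theorem states that, for $0<r\le\rho<R$,
\begin{equation}\label{eq:hadamard}
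\norm{h}{\rho}\le\norm{h}{r}^{\sigma}\norm{h}{R}^{1-\sigma},
\qquad\sigma=\frac{\log(R/\rho)}{\log(R/r)}.
\end{equation}

\medskip\noindent\textbf{Determinants of values.}

In this section and the next, $A_1,\ldots,A_m$ are units and $a_1,\ldots,a_m$
are holomorphic functions on $\overline\D$, subject to
\begin{equation}\label{eq:hyp}
|a_j|\le|A_j|\quad(1\le j\le m),\qquad
|a_1+\cdots+a_m|\le1\qquad\text{on }\overline\D.
\end{equation}

\begin{lem}\label{lem:det}
Let $m\ge1$, $0<\eta\le2^{-11}/m$ and $0<\tau\le1$. Assume \eqref{eq:hyp}, and
suppose that $\min_{|z|\le\eta}|A_j(z)|\le\tau$ for every $j$. Then
\[
\bigl|\det\bigl(a_j(w_i)\bigr)_{i,j=1}^m\bigr|\le m!\,\tau^{m/2}
\qquad\text{for all }w_1,\ldots,w_m\in\overline{D(\eta)}.
\]
\end{lem}

\begin{proof}
Write $A_j=e^{g_j}$ and $u_j=\Rea g_j=\log|A_j|$, and put
\[
B=\max_{1\le j\le m}\ \max_{|z|\le1}\,(1-|z|)^3|g_j'(z)|.
\]
Choose an index $k$ and a point $z_0\in\D$ at which the maximum is attained
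(any choice will do if $B=0$), and let $d=1-|z_0|\in(0,1]$. Fix the points
$w_i$, and set
\[
F(z,t)=\det\bigl(a_j(z+tw_i)\bigr)_{i,j=1}^m,\qquad
E=\log m!+\frac m2\log\tau+8m\eta B.
\]
We have to estimate $F(0,1)$.

\smallskip\noindent\emph{Large shifts.}
On $\overline{D(3\eta)}$ we have $|g_j'|\le(1-3\eta)^{-3}B\le2B$. Every point
of this disk is within distance $4\eta$ of a point of $\overline{D(\eta)}$
where $u_j\le\log\tau$. Therefore
\begin{equation}\label{eq:center}
u_j(z)\le\log\tau+8\eta B\qquad(|z|\le3\eta,\ 1\le j\le m).
\end{equation}
Expanding the determinant, and using $e<3$ and $\log\tau\le0$, we get
\begin{equation}\label{eq:large}
\log|F(0,t)|\le\log m!+m(\log\tau+8\eta B)\le E\qquad(|t|\le e).
\end{equation}

\smallskip\noindent\emph{Small shifts.}
Let $|t|\le d^2$ and $R=1-d/2$. Since $|tw_i|\le\eta d^2\le d/4$, the function
$F(\cdot,t)$ is holomorphic on $\overline{D(R)}$. For $|z|=R$, the segment from
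$z$ to $z+tw_i$ lies in $\overline{D(1-d/4)}$, where $|g_j'|\le64B/d^3$. Thus
\[
\log|a_j(z+tw_i)|\le u_j(z+tw_i)\le u_j(z)+\frac{64\eta B}{d}
\le u_j(z)+\frac{B}{32md}.
\]
We now expand $F(z,t)$ in two ways: as it stands, and after replacing the $k$th
column by the sum of all columns. By \eqref{eq:hyp}, the entries of the new
column have modulus at most one. The smaller of the two resulting bounds is
\[
\log|F(z,t)|\le\log m!+\sum_{j\ne k}u_j(z)+\min\{u_k(z),0\}+\frac{B}{32d}
\qquad(|z|=R).
\]
Write $\min\{u_k,0\}=\frac12u_k-\frac12|u_k|$ and average over the circle.
By \eqref{eq:jensen} and the harmonicity of the $u_j$,
\[
\log|F(0,t)|\le\log m!+\sum_{j\ne k}u_j(0)+\frac12u_k(0)
-\frac12\mean{|u_k|}{R}+\frac{B}{32d}.
\]
By \eqref{eq:center}, the first three terms on the right add up to at most
$\log m!+(m-\frac12)(\log\tau+8\eta B)\le E$. Since $R-|z_0|=d/2$,
inequality \eqref{eq:schwarz} gives
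\[
B=d^3|g_k'(z_0)|\le8d\mean{|u_k|}{R},
\]
that is, $\frac12\mean{|u_k|}{R}\ge B/(16d)$. Consequently
\begin{equation}\label{eq:small}
\log|F(0,t)|\le E-\frac{B}{32d}\qquad(|t|\le d^2).
\end{equation}

\smallskip\noindent\emph{Three circles.}
Apply \eqref{eq:hadamard} to $F(0,\cdot)$ with the radii $d^2\le1<e$.
Since $\log(1/d)\le1/d-1$, the exponent satisfies
\[
\sigma=\frac1{1+2\log(1/d)}\ge\frac d2.
\]
Hence \eqref{eq:large} and \eqref{eq:small} yield
\[
\log|F(0,1)|\le E-\frac{\sigma B}{32d}\le E-\frac B{64}
\le\log m!+\frac m2\log\tau,
\]
where the last step uses $8m\eta\le1/64$.
\end{proof}

\medskip\noindent\textbf{Approximate linear relations.}

The second lemma is pure linear algebra and does not use \eqref{eq:hyp}.

\begin{lem}\label{lem:relation}
Let $a_1,\ldots,a_m$ be continuous functions on a nonempty compact set $K$,
and let $\delta>0$. If $|\det(a_j(w_i))_{i,j=1}^m|\le\delta^m$ for all
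$w_1,\ldots,w_m\in K$, then there are $c_1,\ldots,c_m\in\C$ with
\[
\max_j|c_j|=1,\qquad|c_1a_1+\cdots+c_ma_m|\le\delta\quad\text{on }K.
\]
\end{lem}

\begin{proof}
Let $V_q$ be the maximum of $|\det(a_j(w_i))_{i,j=1}^q|$ over
$w_1,\ldots,w_q\in K$, and let $V_0=1$. Take the least $q\ge1$ with
$V_q\le\delta^q$. Then $V_{q-1}\ge\delta^{q-1}>0$, so $V_q\le\delta V_{q-1}$.
Fix $w_1,\ldots,w_{q-1}$ realizing $V_{q-1}$, let $w_q=z$ vary, and expand the
determinant of order $q$ along its last row. The result is a linear combination
of $a_1(z),\ldots,a_q(z)$ whose modulus on $K$ is at most $\delta V_{q-1}$,
and whose last coefficient has modulus $V_{q-1}$. Divide it by the largest
modulus of its coefficients, and put $c_j=0$ for $j>q$.
\end{proof}

\section{Estimate for sums dominated by units}\label{sec:sum}

\begin{prop}\label{prop:sum}
Let $m\ge1$, $0<\eta\le2^{-11}/m$ and $0<\tau\le1$. Assume \eqref{eq:hyp}, and
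suppose that $\min_{|z|\le\eta^m}|A_j(z)|\le\tau$ for every $j$. Then
$s=a_1+\cdots+a_m$ satisfies
\[
\norm{s}{\eta^m}\le\bigl((m+1)!-1\bigr)\sqrt\tau.
\]
\end{prop}

\begin{proof}
For $m=1$ this is Lemma~\ref{lem:det}. Let $m\ge2$, and suppose that the
proposition holds for $m-1$ terms. Since $\eta^m\le\eta$ and $m!\le m^m$,
Lemmas~\ref{lem:det} and~\ref{lem:relation} provide a combination
\[
b=c_1a_1+\cdots+c_ma_m,\qquad\max_j|c_j|=1,\qquad\norm{b}{\eta}\le m\sqrt\tau.
\]
After renumbering the terms and multiplying $b$ by a constant of modulus one,
we may assume that $c_m=1$. For $1\le j\le m-1$ put
\[
\widetilde a_j(z)=\frac{1-c_j}{m+1}\,a_j(\eta z),\qquad
\widetilde A_j(z)=A_j(\eta z).
\]
Then $|\widetilde a_j|\le|\widetilde A_j|$ on $\overline\D$, and the sum of the
$\widetilde a_j$ is $(s-b)(\eta z)/(m+1)$, which has modulus at most one there.
Moreover, $\min_{|z|\le\eta^{m-1}}|\widetilde A_j(z)|\le\tau$. The induction
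hypothesis, with the same $\eta$ and $\tau$, gives
$\norm{s-b}{\eta^m}\le(m+1)(m!-1)\sqrt\tau$. Therefore
\[
\norm{s}{\eta^m}\le\bigl((m+1)(m!-1)+m\bigr)\sqrt\tau
=\bigl((m+1)!-1\bigr)\sqrt\tau.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:partition}

We choose a partition with bounded quotients and as few parts as possible, and
show that its parts are $C$-classes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=2^{-11}/p$, and define the radii
\[
\rho_p=\tfrac12,\qquad\rho_{q-1}=\eta^{q-1}\rho_q\quad(2\le q\le p),
\]
so that $\rho_1=\varepsilon_p$. Call $q\in\{1,\ldots,p\}$ \emph{admissible} if
there are a partition $\{1,\ldots,p\}=J_1\sqcup\cdots\sqcup J_q$, indices
$k_\nu\in J_\nu$, and a subsequence along which
\begin{equation}\label{eq:bounded}
\sup_n\norm{f_{j,n}/f_{k_\nu,n}}{\rho_q}<\infty
\qquad(j\in J_\nu,\ 1\le\nu\le q).
\end{equation}
The partition into singletons shows that $p$ is admissible. Let $q$ be the
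least admissible number, fix the corresponding partition and indices, and pass
to the corresponding subsequence. Set
\[
F_{\nu,n}=f_{k_\nu,n},\qquad
h_{\nu,n}=\sum_{j\in J_\nu}\frac{f_{j,n}}{F_{\nu,n}}.
\]
By \eqref{eq:bounded} and \eqref{eq:zero-sum}, there is a constant $C>0$ such
that
\begin{equation}\label{eq:grouped}
\norm{h_{\nu,n}}{\rho_q}\le C\quad(1\le\nu\le q),\qquad
\sum_{\nu=1}^qh_{\nu,n}F_{\nu,n}=0
\end{equation}
for all $n$. Since $\varepsilon_p\le\rho_q$, it remains only to show that
$h_{\nu,n}\to0$ uniformly on $D(\varepsilon_p)$ for each $\nu$. If $q=1$, then
$h_{1,n}\equiv0$ by \eqref{eq:grouped}.

Let $q\ge2$, and fix $\nu$. For every $\mu\ne\nu$ we have
$\norm{F_{\nu,n}/F_{\mu,n}}{\rho_{q-1}}\to\infty$. Otherwise these norms would
be bounded along a further subsequence, and merging $J_\nu$ and $J_\mu$ into
one part, with distinguished index $k_\mu$, would make $q-1$ admissible. Hence
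\[
\tau_n:=\max_{\mu\ne\nu}\ \min_{|z|\le\rho_{q-1}}
\left|\frac{F_{\mu,n}(z)}{F_{\nu,n}(z)}\right|\longrightarrow0.
\]
For $n$ so large that $\tau_n\le1$, consider the $m=q-1$ pairs of functions
\[
A_\mu(z)=\frac{F_{\mu,n}(\rho_qz)}{F_{\nu,n}(\rho_qz)},\qquad
a_\mu(z)=\frac{h_{\mu,n}(\rho_qz)}{C}\,A_\mu(z)\qquad(\mu\ne\nu).
\]
By \eqref{eq:grouped}, the sum of the $a_\mu$ is $-h_{\nu,n}(\rho_qz)/C$, and
\eqref{eq:hyp} holds. Since $\rho_{q-1}=\eta^m\rho_q$,
Proposition~\ref{prop:sum} applies with $\tau=\tau_n$ and gives
\[
\norm{h_{\nu,n}}{\rho_{q-1}}\le C\,q!\sqrt{\tau_n}\longrightarrow0.
\]
As $\varepsilon_p\le\rho_{q-1}$, each $J_\nu$ is a $C$-class on
$D(\varepsilon_p)$.
\end{proof}

\end{document}
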